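\documentclass[twocolumn,floatfix,aps]{revtex4}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{bm}

\begin{document}

\title{Shape, stability and oscillations of quantized vortex rings in superfluid gases in triaxial traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
I extend the hydrodynamic theory of vortex ring oscillations from elongated, axially symmetric traps to harmonic traps with three arbitrary frequencies. The theory uses the logarithmic approximation and covers a class of equations of state that includes the dilute BEC and the Fermi gas at unitarity. I prove that each principal plane contains exactly one symmetric stationary ring, which is stretched along the more tightly confined direction of that plane. The ring is unstable unless its axis is the tightest axis of the trap. In an elongated trap the period is expressed through the inertial mass of the ring. This mass is shown to change sign at a finite ellipticity, so that the oscillation disappears. For weak ellipticity and any aspect ratio I obtain the period to second order and the full domain of linear stability to first order. The domain is cut by a resonant instability that axially symmetric traps do not have.
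\end{abstract}

\maketitle

\textit{Introduction.} A vortex ring in a trapped superfluid \cite{Corn01} has a position of rest, around which it can oscillate \cite{J99}. Pitaevskii \cite{P13} reduced this motion to quadratures and found its period for any equation of state. He assumed an elongated, axially symmetric trap and a large logarithm $L=\log (R/\xi )$, where $R$ is the size of the ring and $\xi $ is the healing length. Bulgac and Forbes \cite{BF13} added a buoyancy term of relative order $1/L$.

The bending modes of a circular ring in a Bose-Einstein condensate (BEC) were found by Horng, Gou and Lin \cite{H06} for any aspect ratio. They predict stability for $1\leq \omega _{z}/\omega _{\perp }\leq 2$, and Gross-Pitaevskii calculations approach this interval at large chemical potential \cite{T18}. Ruban \cite{R17} noticed that the two lowest modes have negative energy, and studied their nonlinear resonances. All these results rest on axial symmetry. Traps with three different frequencies have been treated for straight vortices \cite{SF00,R16}, but I know of no corresponding theory for rings.

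In this letter I keep the logarithmic approximation and remove both geometrical assumptions of Ref. \cite{P13}. The difficulty is that the ring is no longer a circle, and its shape is not known explicitly. I show that the shape solves a variational problem with a hidden convexity, which gives control of the ring at any ellipticity.

\textit{General theory.} In the Local Density Approximation the density is a function $\rho (q)$ of
\begin{equation}
q=ax^{2}+by^{2}+cz^{2},
\end{equation}
and the local chemical potential is $\mu (1-q)$. Here $a,b,c=R_{x}^{-2},R_{y}^{-2},R_{z}^{-2}$, with $R_{i}=(2\mu /m\omega _{i}^{2})^{1/2}$ and $m$ the atomic mass. The ring lies near the plane $z=0$. I take $a\geq b$ and leave $c$ arbitrary. Define
\begin{equation}
g=-\frac{2\rho ^{\prime }}{\rho }=\frac{2\mu }{ms^{2}},\qquad \Gamma =\frac{g^{\prime }}{g^{2}}=\frac{d\log s}{d\log \rho },
\end{equation}
where $s$ is the local sound velocity. I assume that $\rho $ is smooth with $\rho ^{\prime }<0$ for $q<1$, that it vanishes continuously at $q=1$, and that
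\begin{equation}
|\rho ^{\prime }|\leq \mathrm{const},\qquad 0\leq \Gamma <1.  \label{hyp}
\end{equation}
Then $g$ is nondecreasing and diverges at $q=1$. The function $w=\rho ^{2}g=-(\rho ^{2})^{\prime }$ decreases, since $w^{\prime }=-(1-\Gamma )\rho ^{2}g^{2}$, so $\rho ^{2}$ is strictly convex in the cloud. A polytrope $\rho \propto (1-q)^{\gamma }$ has $g=2\gamma /(1-q)$ and $\Gamma =1/2\gamma $. It obeys (\ref{hyp}) for all $\gamma \geq 1$. The BEC has $\gamma =1$ and the unitary Fermi gas has $\gamma =3/2$.

The energy of a vortex line is $\pi \hbar ^{2}L\ell /M^{2}$, where $\ell =\oint \rho \,dl$, and $M=m$ for bosons and $2m$ for fermions. Balancing the resulting force against the Magnus force gives the known law of motion \cite{SF00,R01}
\begin{equation}
\mathbf{v}=\beta \,\partial _{l}\mathbf{r}\times \left( \partial _{l}^{2}\mathbf{r}-\nabla \psi \right) ,\quad \psi =\log \rho ,\quad \beta =\frac{\hbar L}{2M}.  \label{LIA}
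\end{equation}
For a coaxial circle this is the velocity used in Ref. \cite{P13}. Everything below is derived from Eq. (\ref{LIA}).

A curve in the plane $z=0$, with curvature $k$ and outer normal $\mathbf{n}$, moves along $z$ with the local velocity $\beta (k+\partial _{n}\psi )$. It is at rest if
\begin{equation}
k=-\partial _{n}\psi =g\,(axn_{x}+byn_{y}).  \label{stat}
\end{equation}
By a \emph{ring} I mean a simple closed solution of (\ref{stat}) inside the cloud which is symmetric under $x\rightarrow -x$ and under $y\rightarrow -y$.

Displace the ring by $u$ along $\mathbf{n}$ and by $\zeta $ along $z$. Using $\delta k=-\partial _{l}^{2}u-k^{2}u$ and $\delta \mathbf{n}=-\partial _{l}u\,\partial _{l}\mathbf{r}$, one finds
\begin{gather}
\partial _{t}\zeta =\beta Au,\qquad \partial _{t}u=-\beta B\zeta ,  \label{lin} \\
A=D-Q,\quad B=D-cg,\quad D=-\rho ^{-1}\partial _{l}\,\rho \,\partial _{l},  \notag \\
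Q=k^{2}-\partial _{n}^{2}\psi =(1+2\Gamma )k^{2}+g\,(an_{x}^{2}+bn_{y}^{2}).  \label{Q}
\end{gather}
The operators $A$ and $B$ are the second variations of $\ell $. They are self-adjoint in the product $(f,h)=\oint \rho fh\,dl$, and the values of $\omega ^{2}/\beta ^{2}$ are the eigenvalues of $AB$.

The modes form four classes $ee$, $oe$, $eo$, $oo$, according to their parity in $x$ and in $y$. Each class is a Sturm-Liouville problem on a quarter of the ring, with a Neumann condition at an even end and a Dirichlet condition at an odd one. The oscillation of Ref. \cite{P13} belongs to the class $ee$.

Two identities will be needed. They follow by computing the change of $k+\partial _{n}\psi $ under a rigid translation and a rigid rotation of the ring:
\begin{align}
An_{x}& =-ag\,(n_{x}+2\Gamma kx),  \label{trans} \\
A(xn_{y}-yn_{x})& =(a-b)\,\partial _{n}(gxy).  \label{rot}
\end{align}
Equation (\ref{trans}) has an obvious analogue for $n_{y}$. Such test functions are standard for minimal surfaces with a weight \cite{CM12}.

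For $a=b$ there is a circular ring, whose radius $R$ is fixed by $qg=1$. Put $\sigma =2+2\Gamma $, taken on the ring, and $\lambda ^{2}=c/a$. The harmonic $e^{ij\theta }$ has the frequency
\begin{equation}
\omega _{j}^{2}=\frac{\beta ^{2}}{R^{4}}(j^{2}-\sigma )(j^{2}-\lambda ^{2}).  \label{circ}
\end{equation}
For $\sigma =3$ this is the spectrum of Ref. \cite{H06}.

\textit{The stationary ring.} I will now prove the following statement. \emph{For any $a\geq b>0$ there is exactly one ring. It is convex, and for $a>b$ its distance from the center increases monotonically from the $y$ axis to the $x$ axis. The operator $A$ has no zero eigenvalue. It has exactly one negative eigenvalue in each of the classes $ee$, $oe$, $eo$, and it is positive in the class $oo$.}

(a) Introduce the auxiliary time $d\tau =dl/\rho $, denoted by a dot. Equation (\ref{stat}) becomes
\begin{equation}
\ddot{x}=-awx,\qquad \ddot{y}=-bwy,\qquad |\dot{\mathbf{r}}|=\rho .  \label{newton}
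\end{equation}
A symmetric simple curve crosses each half-axis once, at a right angle. It is therefore enough to consider the arc $0\leq \tau \leq \tau _{0}$ in the first quadrant, running from $(0,y_{0})$ to $(x_{0},0)$, with
\begin{equation}
x(0)=\dot{y}(0)=0,\qquad \dot{x}(\tau _{0})=y(\tau _{0})=0.  \label{bc}
\end{equation}
Both $x$ and $y$ are concave in $\tau $, so $\dot{x}>0$ and $\dot{y}<0$ inside the arc. Hence $n_{x},n_{y}>0$, and $k>0$ by (\ref{stat}).

(b) Put $F=\rho ^{2}/2$, with $F=0$ outside the cloud, and consider
\begin{equation}
S=\int_{0}^{\tau _{0}}\left[ \tfrac{1}{2}|\dot{\mathbf{r}}|^{2}+F(q)\right] d\tau
\end{equation}
on paths with $x(0)=y(\tau _{0})=0$. One has $S\geq \int \rho \,dl$, with equality when $|\dot{\mathbf{r}}|=\rho $. For each $\tau _{0}$ the minimum $S_{\min }(\tau _{0})$ is attained, and one can take $x,y\geq 0$. The minimizer obeys (\ref{bc}) and the first two equations (\ref{newton}).

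Let $(x,y)$ be such a minimizer or the arc of a ring, and let $w$ be evaluated on it. Then for any admissible path $(X,Y)$ the form
\begin{equation}
I_{a}[X]=\int (\dot{X}^{2}-awX^{2})\,d\tau
\end{equation}
is nonnegative. Indeed, if $x\not\equiv 0$ it equals $\int x^{2}[\partial _{\tau }(X/x)]^{2}d\tau $. If $x\equiv 0$, its sign follows from minimality. The same holds for the analogous form $I_{b}[Y]$. Since $I_{a}[x]=I_{b}[y]=0$ and $F^{\prime }=-w/2$, we have, with $\tilde{q}=aX^{2}+bY^{2}$,
\begin{multline}
S[X,Y]-S[x,y]=\tfrac{1}{2}I_{a}[X]+\tfrac{1}{2}I_{b}[Y] \\
+\int \left[ F(\tilde{q})-F(q)-F^{\prime }(q)(\tilde{q}-q)\right] d\tau .  \label{key}
\end{multline}
All three terms are nonnegative. This is the convexity in the squares of the unknowns that is familiar from semilinear elliptic problems \cite{BBL81,BO86}.

Equation (\ref{key}) has two consequences. First, two minimizers have $F(\tilde{q})=F(q)$ everywhere, so they have the same kinetic and potential parts of $S$. Second, the arc of a ring is the only nonnegative minimizer for its $\tau _{0}$, and the second variation of $S$ on it is strictly positive. Indeed, that variation can vanish only if $\delta x=c_{1}x$, $\delta y=c_{2}y$ and $c_{1}ax^{2}+c_{2}by^{2}\equiv 0$, which forces $c_{1}=c_{2}=0$.

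(c) On rescaling $\tau $ to the unit interval, $S_{\min }$ becomes the lower envelope of functions $K/\tau _{0}+U\tau _{0}$. All minimizers at a given $\tau _{0}$ share $K$ and $U$, so the envelope is differentiable, and
\begin{equation}
dS_{\min }/d\tau _{0}=\tfrac{1}{2}(\rho ^{2}-|\dot{\mathbf{r}}|^{2}).
\end{equation}
The right side is constant along the minimizer. Every ring thus gives a critical point of $S_{\min }$.

Conversely, at a critical point $|\dot{\mathbf{r}}|=\rho \leq \mathrm{const}\,(1-q)$ inside the cloud, so the path cannot join the interior to the boundary in a finite time. It cannot stay in $q\geq 1$ either: it would be at rest, and the end conditions would place it at the origin. Thus its speed never vanishes, and by (\ref{bc}) neither $x$ nor $y$ is identically zero. The path is the arc of a ring.

The function $S_{\min }$ is positive. It tends to zero for $\tau _{0}\rightarrow 0$, as the trial path $\mathbf{r}=0$ shows, and for $\tau _{0}\rightarrow \infty $, as a path along the boundary of the cloud shows. It therefore has a maximum, and a ring exists.

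(d) Deform a ring by $\eta u$, with $u$ of class $ee$, and parametrize the new arc by its own time $\tau $. Then $S=\ell /4$. Suppose that the duration is unchanged to first order in $\eta $, which is one linear condition on $u$. Restoring the duration exactly changes $S$ only by $O(\eta ^{4})$, so (b) gives $(u,Au)>0$.

Hence the second eigenvalue of $A$ in the class $ee$ is strictly positive. So are the second eigenvalues in the other classes, since Dirichlet conditions raise eigenvalues. On the other hand, (\ref{trans}) gives $(n_{x},An_{x})<0$, and similarly $(n_{y},An_{y})<0$. The first eigenvalues in the classes $oe$ and $eo$, and therefore in $ee$, are negative.

(e) By (d), a deformation of class $ee$ with $(u,Au)<0$ must change the duration at first order. Using the deformed arcs as trial paths, we see that every critical point of $S_{\min }$ is a strict local maximum. There can be only one such point. The ring is unique, and
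\begin{equation}
\ell =4\max_{\tau _{0}}\,\min_{\mathbf{r}(\tau )}S.  \label{maxmin}
\end{equation}
As $A$ is invertible in the class $ee$, the ring depends smoothly on $b$.

(f) For $b=a$ the lowest eigenvalue in the class $oo$ is $(4-\sigma )/R^{2}>0$. Suppose that it vanishes at some $b<a$, with an eigenfunction $\phi $ that is positive on the arc. The product of (\ref{rot}) with $\phi $ then has zero on the left and a positive number on the right. This is impossible, so $A$ stays positive in this class. The maximum principle applied to (\ref{rot}) now gives
\begin{equation}
xn_{y}-yn_{x}=\tfrac{1}{2}\,\partial _{l}|\mathbf{r}|^{2}>0  \label{mono}
\end{equation}
inside the arc. This completes the proof.

Thus the long axis of the ring lies along the short axis of the cross section of the cloud. Since $c$ does not enter, the statement applies to each of the three principal planes.

\textit{Stability.} If one of the operators $A$, $B$ is positive in a given class and the other has a negative eigenvalue, the ring has a growing mode. Indeed, $AB$ then has the spectrum of $B^{1/2}AB^{1/2}$ or $A^{1/2}BA^{1/2}$, which has a negative eigenvalue.

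The equation $B\zeta =0$ reads $\ddot{\zeta}=-cw\zeta $. By (\ref{newton}), $\zeta =x$ is its nodeless solution of class $oe$ for $c=a$. Hence for $c<a$ the operator $B$ is positive in this class, and the ring is unstable to tilting. In the class $oo$, where $A>0$, the ring is unstable for $c>c_{\ast }$. Here $c_{\ast }>a$ is the lowest eigenvalue of $\ddot{\zeta}=-cw\zeta $ with Dirichlet conditions at both ends of the arc.

To bound $c_{\ast }$ for $a>b$, note that $\dot{q}/2=ax\dot{x}+by\dot{y}>0$ by (\ref{mono}), so $\dot{w}<0$. The functions $x\dot{x}$ and $-y\dot{y}$ are positive on the arc and vanish at its ends. They obey
\begin{align}
(\partial _{\tau }^{2}+4aw)(x\dot{x})& =-a\dot{w}x^{2}>0,  \notag \\
(\partial _{\tau }^{2}+4bw)(-y\dot{y})& =b\dot{w}y^{2}<0.
\end{align}
Multiplying by the positive eigenfunction and integrating gives $4b<c_{\ast }<4a$. (A related bound on eigenvalue ratios of strings is due to Huang \cite{Hu99}.) Writing $c_{\ast }/a=\omega _{\ast }^{2}/\omega _{x}^{2}$, we conclude that \emph{the ring is unstable unless}
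\begin{equation}
\omega _{x}\leq \omega _{z}\leq \omega _{\ast },\qquad \max (\omega _{x},2\omega _{y})<\omega _{\ast }<2\omega _{x}.  \label{window}
\end{equation}
In a triaxial trap at most one of the three rings can be stable, namely the one whose axis is the tightest direction.

This window closes at large ellipticity. Set $a=1$, let $b\rightarrow 0$, and denote by $C$ positive constants independent of $b$. By (\ref{mono}), $y_{0}<x_{0}<1$, so the arc is shorter than 2. Also $w\,d\tau =2|\rho ^{\prime }|dl\leq C\,dl$. The quantity $|\dot{y}|=b\int_{0}^{\tau }wy\,d\tau $ increases along the arc up to the value
\begin{equation}
p=\rho (x_{0}^{2})\leq Cby_{0}.  \label{p}
\end{equation}
Therefore $x_{0}\rightarrow 1$. On any fixed interval $x\leq 1-\delta $ the density is bounded below, so that $n_{x}=|\dot{y}|/\rho =O(p)$ and $y=y_{0}[1+O(b)]$. Integrating up to $x=1/2$, we get
\begin{equation}
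|\dot{y}|\geq by_{0}/C\quad \text{for }x\geq 1/2.  \label{plow}
\end{equation}
The trial function $\zeta =xy$, together with $\int \dot{y}^{2}d\tau =b\int wy^{2}d\tau $, now gives
\begin{equation}
c_{\ast }-a\leq \frac{\int x^{2}\dot{y}^{2}d\tau }{\int wx^{2}y^{2}d\tau }\leq b\,\frac{\int wy^{2}d\tau }{\int wx^{2}y^{2}d\tau }\leq Cb.
\end{equation}
Thus $\omega _{\ast }^{2}-\omega _{x}^{2}=O(\omega _{y}^{2})$.

\textit{Oscillations in an elongated trap.} For $c=0$ a planar curve moves rigidly with velocity $V$ if $k+\partial _{n}\psi =V/\beta $. Since $A$ is invertible, a smooth family of such curves passes through the ring, with $u=(V/\beta )A^{-1}1$ to first order. Their momentum is $2\pi \hbar \Pi /M$, where $\Pi =\int \rho \,dx\,dy$ is taken over the aperture. We have
\begin{equation}
V=\beta \frac{d\ell }{d\Pi },\qquad \beta \frac{d\Pi }{dV}\Big|_{V=0}=\mathcal{M}\equiv (1,A^{-1}1).
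\end{equation}
Up to a positive factor, $\mathcal{M}$ is the inertial mass of the ring.

If $\mathcal{M}\neq 0$, the function $\zeta =1$ gives a simple zero eigenvalue of $AB$ at $c=0$. Projecting $B\zeta =(\omega /\beta )^{2}A^{-1}\zeta $ on it gives $\omega ^{2}=-\beta ^{2}c\,(1,g)/\mathcal{M}+O(c^{2})$. For $\mathcal{M}<0$ the period is therefore
\begin{equation}
T=\frac{4\pi MR_{z}}{\hbar L}\left[ \frac{-\mathcal{M}}{(1,g)}\right] ^{1/2}.  \label{T}
\end{equation}
This formula holds for any ellipticity at which the mass is negative. The virial relation $\oint (|\dot{\mathbf{r}}|^{2}-wq)\,d\tau =0$ reads $(1,gq)=\ell $. For a polytrope $gq=g-2\gamma $, so that exactly
\begin{equation}
(1,g)=(2\gamma +1)\,\ell .  \label{vir}
\end{equation}

A circular ring has $\mathcal{M}=-\ell R^{2}/\sigma <0$. However, \emph{for every equation of state obeying (\ref{hyp}), $\mathcal{M}>0$ when $b/a$ is small enough.} To prove this I use the estimates for $a=1$, $b\rightarrow 0$, taking all products over one arc. From (\ref{trans}), (\ref{p}) and (\ref{plow}),
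\begin{equation}
(n_{x},An_{x})\leq -\int \frac{g\dot{y}^{2}}{\rho }\,dl\leq -\frac{p^{2}}{C}\int_{1/2}^{x_{0}}\frac{g}{\rho }\,dx.
\end{equation}
The last integral diverges as $b\rightarrow 0$, because $g/\rho =2(1/\rho )^{\prime }$ and $x_{0}\rightarrow 1$. In contrast, $(1,n_{x})=\int |\dot{y}|\,dl\leq 2p$.

Take a fixed smooth bump $\chi (x)\geq 0$ supported in $0<x<1/2$. Put $u=n_{x}-\eta \chi $, with $\eta =O(p)$ chosen so that $(1,u)=0$. On the support of $\chi $ both $n_{x}$ and $k$ are $O(p)$, so $(\chi ,An_{x})=O(p)$, while $(\chi ,A\chi )=O(1)$. The bump changes the quadratic form only by $O(p^{2})$. Hence $(u,Au)<0$ for small $b$.

Extend $u$ evenly to the whole ring. The function $f=A^{-1}1$ satisfies $(f,Au)=0$ and $(f,Af)=\mathcal{M}$. If $\mathcal{M}\leq 0$, the form of $A$ would be nonpositive on the plane spanned by $f$ and $u$, contradicting (d). Thus $\mathcal{M}>0$.

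Since $\mathcal{M}$ is continuous in $b$, it changes sign at a finite ellipticity. The period (\ref{T}) tends to zero there, although the expansion in $c$ is not uniform near this point. Where $\mathcal{M}>0$ the frequency is imaginary: a ring displaced along the axis runs away instead of oscillating.

Finite amplitudes can be treated to leading order in $\sqrt{c}$ for symmetric motion with $\mathcal{M}<0$. The other modes of class $ee$ are then fast, and the line adiabatically follows the family of planar curves. Its position $Z$ and momentum obey $\partial _{t}Z=\beta \,\partial \ell /\partial \Pi $ and $\partial _{t}\Pi =-\beta \,\partial \ell /\partial Z$. For a polytrope all cross sections are similar, so
\begin{equation}
\ell (\Pi ,Z)=\kappa ^{\gamma +1/2}\ell _{0}(\Pi /\kappa ^{\gamma +1}),\quad \kappa =1-Z^{2}/R_{z}^{2},
\end{equation}
where $\ell _{0}$ refers to $Z=0$. With $\nu _{0}=\Pi /\kappa ^{\gamma +1}$, conservation of $\ell $ gives $\kappa =[\ell /\ell _{0}(\nu _{0})]^{2/(2\gamma +1)}$, and $\partial _{t}Z=\beta \kappa ^{-1/2}\ell _{0}^{\prime }$. The period is
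\begin{equation}
T=\frac{2R_{z}}{(2\gamma +1)\beta }\int \frac{\kappa ^{3/2}\,d\nu _{0}}{\ell _{0}(\nu _{0})\sqrt{1-\kappa }},  \label{Tnl}
\end{equation}
where the integral runs between the two roots of $\kappa =1$. This extends the quadrature of Ref. \cite{P13} to noncircular rings. It applies as long as the orbit stays on the smooth concave part of $\ell _{0}$.

\textit{Weak ellipticity and arbitrary aspect ratio.} For a polytrope the results can be made explicit. Let
\begin{equation}
\epsilon =\frac{\omega _{x}^{2}-\omega _{y}^{2}}{\omega _{x}^{2}+\omega _{y}^{2}},\quad \omega _{\perp }^{2}=\frac{\omega _{x}^{2}+\omega _{y}^{2}}{2},\quad \lambda =\frac{\omega _{z}}{\omega _{\perp }}.
\end{equation}
Put $\bar{a}=(a+b)/2$ and $G=\bar{a}g$. As the unit of length take the radius $R=[(2\gamma +1)\bar{a}]^{-1/2}$ of the circular ring. Now $\sigma =2+1/\gamma $.

Write the ring as $r=1+\epsilon \alpha \cos 2\theta $ and set $\nu =2\alpha +1$. To first order, $\delta q/q=\epsilon \nu \cos 2\theta $ and $k=1+3\epsilon \alpha \cos 2\theta $. Equation (\ref{stat}) reduces to $k=gq/r$, whence
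\begin{equation}
\alpha =\frac{\sigma }{2(4-\sigma )},\qquad \nu =\frac{4}{4-\sigma }.
\end{equation}
It follows that $G=1+\epsilon G_{1}\cos 2\theta $ and $Q=\sigma +\epsilon Q_{1}\cos 2\theta $, with
\begin{equation}
G_{1}=\nu -2,\qquad Q_{1}=\alpha (6\sigma -4).
\end{equation}
To the same order, $\partial _{l}\psi =\epsilon \nu \sin 2\theta $, the normal has the angle $\varphi =\theta +2\epsilon \alpha \sin 2\theta $, and $\rho \,dl\propto (1-\frac{\epsilon }{2}\cos 2\theta )\,d\theta $.

The averages $\langle f\rangle =(1,f)/\ell $ of $G$ and $Q$ are needed to second order. They can be found without the second-order shape. By (\ref{vir}), $\langle G\rangle =1$ exactly. Besides (\ref{Q}), one has $Q=\partial _{l}^{2}\psi -\Delta \psi $, where the Laplacian in the plane is $\Delta \psi =-2G-2\Gamma |\nabla \psi |^{2}$. The two expressions give
\begin{align}
\langle Q\rangle & =(\sigma -1)\langle k^{2}\rangle +1+\epsilon \langle G\cos 2\varphi \rangle ,  \notag \\
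\langle Q\rangle & =2+(\sigma -2)\langle k^{2}\rangle +(\sigma -3)\langle (\partial _{l}\psi )^{2}\rangle .
\end{align}
Here $\langle G\cos 2\varphi \rangle =-\epsilon (2\nu +1)/4$ and $\langle (\partial _{l}\psi )^{2}\rangle =\epsilon ^{2}\nu ^{2}/2$. Eliminating $\langle k^{2}\rangle $, we obtain $\langle Q\rangle =\sigma +\epsilon ^{2}Q_{2}$, with
\begin{equation}
Q_{2}=\tfrac{1}{2}(\sigma -1)(\sigma -3)\nu ^{2}+\tfrac{1}{4}(\sigma -2)(2\nu +1).
\end{equation}

Use the eigenfunctions of $D$ of class $ee$ as a basis. The first is exactly constant, and the second is $\sqrt{2}\cos 2\theta +O(\epsilon )$. Changing the sign of $\epsilon $ only rotates the trap by $\pi /2$, so diagonal elements and frequencies are even in $\epsilon $. Higher harmonics affect the axial mode only at order $\epsilon ^{4}$. The relevant blocks are
\begin{align}
A& =\begin{pmatrix}
-\sigma -\epsilon ^{2}Q_{2} & -\epsilon Q_{1}/\sqrt{2} \\
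-\epsilon Q_{1}/\sqrt{2} & 4-\sigma
\end{pmatrix},  \notag \\
B& =\begin{pmatrix}
-\lambda ^{2} & -\epsilon \lambda ^{2}G_{1}/\sqrt{2} \\
-\epsilon \lambda ^{2}G_{1}/\sqrt{2} & 4-\lambda ^{2}
\end{pmatrix}.
\end{align}
The diagonal elements of $AB$ differ by $4(\sigma +\lambda ^{2}-4)+O(\epsilon ^{2})$. The product of its off-diagonal elements is $\epsilon ^{2}\lambda ^{2}JN/2$, where
\begin{equation}
J=Q_{1}-(4-\sigma )G_{1},\quad N=\sigma \lambda ^{2}G_{1}-(4-\lambda ^{2})Q_{1}.
\end{equation}
Second-order perturbation theory then gives
\begin{equation}
\frac{T}{T_{0}}=1-\frac{\epsilon ^{2}}{2\sigma }\left[ Q_{2}+\frac{Q_{1}G_{1}}{2}+\frac{JN}{8(\sigma +\lambda ^{2}-4)}\right] +O(\epsilon ^{4}).  \label{Teps}
\end{equation}
Here $T_{0}=2\pi /\omega _{0}$ is the period (\ref{circ}) in the axially symmetric trap with the same $\omega _{\perp }$. The formula holds for any $\lambda $ away from the resonances $\sigma +\lambda ^{2}=4,16,36,\ldots $

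At $\lambda ^{2}=4-\sigma $ the axial mode, which has negative energy, meets the quadrupole mode, which has positive energy. This is the usual setting for a Hamiltonian instability \cite{MK86}. At this point $N=-\sigma J$, and the eigenvalues of $AB$ are complex for
\begin{equation}
|\lambda ^{2}-4+\sigma |<\epsilon J\sqrt{\sigma (4-\sigma )/8}+O(\epsilon ^{2}).  \label{tongue}
\end{equation}
In the middle of this band,
\begin{equation}
\frac{\mathrm{Im}\,\omega }{\omega _{0}}=\frac{\epsilon J}{2\sqrt{2\sigma (4-\sigma )}}.  \label{rate}
\end{equation}
Unlike the parametric resonances of Ref. \cite{R17}, this instability is linear and needs no initial oscillation.

For small $\epsilon $ there are no other linear instabilities inside the window. Take $c>a$, and $c$ below both $c_{\ast }$ and the second $ee$ eigenvalue of $\ddot{\zeta}=-cw\zeta $. Both of these thresholds lie at $\lambda ^{2}=4+O(\epsilon ^{2})$. In the class $oo$ both operators are then positive. In each other class $A$ and $B$ have exactly one negative eigenvalue.

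By (\ref{circ}), two different harmonics have equal frequencies only if $j^{2}+j^{\prime 2}=\sigma +\lambda ^{2}$. For $\lambda \leq 2$ this sum is at most 7, so the only such pair within one class is $(0,2)$. Outside the band (\ref{tongue}), the mode that continues $j=0$ or $j=1$ therefore has a simple real $\omega ^{2}$. This value is positive, since it can vanish only where $B$ is singular. Both forms $(\zeta ,A^{-1}\zeta )$ and $(\zeta ,B\zeta )$ are negative on this mode. They are then positive on its common orthogonal complement, so all remaining frequencies are real. To first order in $\epsilon $, \emph{the domain of linear stability is $1+\epsilon <\lambda ^{2}<4$ with the band (\ref{tongue}) removed.}

\textit{Ring in a dilute BEC.} Here $\sigma =3$, $\alpha =3/2$, $G_{1}=2$, $Q_{1}=21$, $Q_{2}=9/4$ and $J=19$. The ratio of the axes of the ring is $x_{0}/y_{0}=1+3\epsilon $, while that of the cloud is $R_{x}/R_{y}=1-\epsilon $. With $T_{z}=2\pi /\omega _{z}$, Eq. (\ref{Teps}) gives
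\begin{equation}
\frac{T^{(B)}}{T_{z}}=\frac{4}{3\sqrt{3}}\frac{\mu }{L\hbar \omega _{\perp }}\left[ 1-\frac{594-233\lambda ^{2}}{16(1-\lambda ^{2})}\,\epsilon ^{2}\right] .  \label{TB}
\end{equation}
The factor in front of the bracket is the result of Ref. \cite{P13}. In an elongated trap the bracket is $1-\frac{297}{8}\epsilon ^{2}$. A 5\% difference between $\omega _{x}$ and $\omega _{y}$ makes this correction about 9\%.

The resonance falls on the spherical trap, $\lambda =1$, and its band covers the tilting threshold $\lambda ^{2}=1+\epsilon $. To first order, the ring is stable for
\begin{equation}
1+\frac{19\sqrt{6}}{4}\,\epsilon <\lambda ^{2}<4.
\end{equation}
The lower edge of the stability interval of Ref. \cite{H06} thus moves by about $11.6\,\epsilon $.

\textit{Ring in a unitary Fermi gas.} Now $\sigma =8/3$, $\alpha =1$, $G_{1}=1$, $Q_{1}=12$, $Q_{2}=-4/3$ and $J=32/3$. The ratio of the axes is $x_{0}/y_{0}=1+2\epsilon $, and
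\begin{equation}
\frac{T^{(F)}}{T_{z}}=\sqrt{\frac{3}{2}}\,\frac{\mu }{L\hbar \omega _{\perp }}\left[ 1-\frac{316-109\lambda ^{2}}{8(4-3\lambda ^{2})}\,\epsilon ^{2}\right] .  \label{TF}
\end{equation}
For $\epsilon =0$ this again agrees with Ref. \cite{P13}. In an elongated trap the bracket is $1-\frac{79}{8}\epsilon ^{2}$.

The resonance now lies inside the interval of stability, at $\omega _{z}/\omega _{\perp }=2/\sqrt{3}$. An arbitrarily small ellipticity splits the interval in two. The ring is unstable for
\begin{equation}
\left\vert \lambda ^{2}-\tfrac{4}{3}\right\vert <\tfrac{64}{9}\,\epsilon ,
\end{equation}
and the largest growth rate is $\mathrm{Im}\,\omega =2\epsilon \,\omega _{0}$.

All these results are of leading order in $1/L$, and terms such as that of Ref. \cite{BF13} will correct their coefficients. At large ellipticity the narrow dimension of the ring must also remain much larger than $\xi $. I have proved that the mass changes sign, but have not computed where. Beyond small $\epsilon $, condition (\ref{window}) is shown to be necessary for stability, not sufficient. Uniqueness refers to planar rings with the symmetry of the trap.

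By (\ref{window}), a ring in an elongated trap can follow Eqs. (\ref{T}) and (\ref{Tnl}) only until the tilting mode has grown. Experiments would therefore be easier in a moderately oblate trap, where the ring is stable and Eqs. (\ref{TB}) and (\ref{TF}) apply. The ratio $T/T_{0}$, the shape of the ring and the edges of the resonant band do not contain $L$, so they can be tested without a fitted parameter. The position of the band, $\lambda ^{2}=2-1/\gamma $, measures the polytropic index directly.

To conclude, the hydrodynamic theory of a trapped vortex ring has been extended to all harmonic traps. The symmetric stationary ring exists, is unique and is given by the principle (\ref{maxmin}). It can be stable only in the window (\ref{window}), which closes at large ellipticity. The known periods are the $\epsilon =0$ values of Eqs. (\ref{T}) and (\ref{Teps}). They change quickly when axial symmetry is broken, and in an elongated trap a finite ellipticity removes the oscillation altogether.

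\end{document}
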